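\documentclass[reprint,eqsecnum,aps,amsmath,amssymb,nofootinbib,prd,onecolumn]{revtex4-2}
\usepackage{hyperref}
\DeclareMathOperator\arctanh{arctanh}
\DeclareMathOperator\sgn{sgn}

\begin{document}

\title{Regular single-time interiors in the two-time Ashtekar-Olmedo-Singh model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the polymerization parameters of the Ashtekar-Olmedo-Singh black hole are treated as constants of motion, the solutions are described by two times. It has been argued that a well-defined interior can then be reached by tuning the relative origin of these times. We integrate the relation between the times in closed form and find a necessary and sufficient condition for the interior to extend regularly from a black to a white horizon, for any origin and any off-shell definition of the parameters. The tuned solution always violates this condition. On the other hand, no tuning is needed. If both parameters are functions of the radial partial Hamiltonian, a common origin gives an analytic interior, covered by a single time, for every mass above $0.22$ Planck masses. Its curvature has a bound that is independent of the mass $m$, and the area of its white horizon grows as $m^{2/3}\ln m$. We also prove that the exterior of the model never has an asymptotic region.
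\end{abstract}

\maketitle

\section{Introduction}

Loop quantum gravity \cite{ALQG} and its application to symmetric spacetimes \cite{AS} suggest that quantum geometry removes the singularities of general relativity. For the Schwarzschild interior, this idea is realized by the effective model of Ashtekar, Olmedo, and Singh (AOS) \cite{AOS,AOS2,AO}. Quantum effects enter through two polymerization parameters that depend on the mass. The singularity is replaced by a transition surface between a trapped and an anti-trapped region, and the curvature has a mass-independent bound.

The mass, however, is a function on phase space. Bodendorfer, Mele, and M\"unch \cite{N} showed that its Poisson brackets modify the AOS equations, and that the modification can be absorbed in two time redefinitions. With their choice of parameters, the evolution breaks down soon after the transition surface. Garc\'ia-Quismondo and Mena Marug\'an \cite{AG} then allowed each parameter to depend on both of the partial Hamiltonians that form the constraint. The AOS equations themselves can be recovered from an extended phase space, but the reduced symplectic structure is then not that of general relativity \cite{Ext}.

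Two works are closest to ours. In Ref. \cite{TT}, Garc\'ia-Quismondo and Mena Marug\'an studied, partly numerically, the functions $G_b$ and $G_c$ whose equality relates the two times. They found an obstruction when the times have a common origin. They concluded that it disappears if one origin is shifted so that the maxima of the two functions coincide, and that the interior can then be covered with three patches. Ongole, Zhang, Zhu, Wang, and Wang \cite{Ongole} also investigated this class of models. They reported finite interior geometries, with a white horizon much smaller than the black one and a maximum curvature that depends on the mass. They also found that asymptotic flatness excludes a radial parameter that decreases with the mass. To our knowledge, neither a criterion for the regularity of the interior nor a uniform curvature bound has been proven.

In this article we establish the following results.
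\begin{itemize}
\item[a)] The relative origin of the times is measured by a constant $\Lambda$. A regular interior exists, for some off-shell definition of the parameters, if and only if $\Lambda$ is strictly smaller than a threshold $\Lambda_*$. Below the threshold, we characterize the off-shell definitions that work.
\item[b)] The shift proposed in Ref. \cite{TT} is exactly $\Lambda=\Lambda_*$. It therefore does not give a regular interior.
\item[c)] With the AOS parameters, the common origin satisfies $\Lambda<\Lambda_*$ for all masses above $0.22$ Planck masses. For a suitable Hamiltonian, the resulting metric is analytic in one global time, and its curvature is bounded uniformly in the mass.
\end{itemize}
The obstruction found in Ref. \cite{TT} for a common origin is only apparent. The radial time is not monotonic, and the trajectory reaches its white horizon after this time has turned back.

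The model is reviewed in Sec. \ref{sec:model}. We prove a) and b) in Sec. \ref{sec:obs}, and c) in Sec. \ref{sec:common}. Section \ref{sec:ext} deals with the exterior, and Sec. \ref{sec:concl} contains the conclusions. We use Planck units. The arguments are analytic, and all decimal numbers are values of elementary expressions.

\section{The model}\label{sec:model}

The interior is described by two canonical pairs, with $\{b,p_b\}=\gamma$ and $\{c,p_c\}=2\gamma$, where $\gamma$ is the Immirzi parameter. Given the polymerization parameters $\delta_b$ and $\delta_c$, we write
\begin{align}
u=\delta_bb,\qquad v=\delta_cc,\qquad \epsilon=\gamma\delta_b,\qquad b_o=\sqrt{1+\epsilon^2},\qquad D=\sin^2u+\epsilon^2,
\end{align}
with $u,v\in(0,\pi)$. The metric and the Hamiltonian constraint are \cite{AOS2}
\begin{align}
ds^2&=-\frac{\epsilon^2r^2}{\sin^2u}dt^2+a^2dx^2+r^2d\Omega^2,\qquad r^2=p_c,\qquad a=\frac{|p_b|}{L_or},\label{metric}\\
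H&=L_o(O_b-O_c),\qquad O_b=-\frac{p_bD}{2L_o\epsilon\sin u},\qquad O_c=\frac{p_c\sin v}{\gamma L_o\delta_c},
\end{align}
where $L_o$ is a fiducial length. On solutions, the partial Hamiltonians $O_b$ and $O_c$ are equal to a constant $m>0$, so that
\begin{align}
a=\frac{2m\epsilon\sin u}{Dr},\qquad r^2=\frac{r_{\mathcal T}^2}{\sin v},\qquad r_{\mathcal T}^2=\gamma L_o\delta_cm.\label{ar}
\end{align}
The radius is smallest on the transition surface $v=\pi/2$.

Following Ref. \cite{AG}, we let $\delta_i=f_i(O_b,O_c)$ for $i=b,c$, and denote the on-shell values by $\delta_i(m)=f_i(m,m)$. The functions $f_i$ enter the dynamics through these values and through
\begin{align}
\alpha=-\frac{d\ln\delta_b}{d\ln m},\qquad \beta=-\frac{d\ln\delta_c}{d\ln m},\qquad
\xi_i=\left(\frac{d\delta_i}{dm}\right)^{-1}\frac{\partial f_i}{\partial O_c}(m,m).
\end{align}
All of them are constant along each trajectory. We assume $0<\alpha,\beta<1$, which includes the AOS values $\alpha=\beta=1/3$. The real numbers $\xi_b$ and $\xi_c$ express the off-shell freedom. For instance, Ref. \cite{N} corresponds to $\xi_b=0$ and $\xi_c=1$.

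Define the radial and angular times by
\begin{align}
dt_b=-\frac{2\sin u}{D}du,\qquad dt_c=-\frac{dv}{2\sin v},\label{times}
\end{align}
and let $\Delta_{ij}=(\partial O_i/\partial\delta_i)(\partial f_i/\partial O_j)$. It was shown in Ref. \cite{AG} that Hamilton's equations reduce to
\begin{align}
\frac{dt_b}{dt}=\frac{F_c}{\Xi},\qquad \frac{dt_c}{dt}=\frac{F_b}{\Xi},\label{Ham}
\end{align}
with $F_b=1-\Delta_{bb}-\Delta_{bc}$, $F_c=1-\Delta_{cc}-\Delta_{cb}$, and $\Xi=(1-\Delta_{bb})(1-\Delta_{cc})-\Delta_{bc}\Delta_{cb}$. Our $F_b$ and $F_c$ are called $F_{cb}$ and $F_{bc}$ in Ref. \cite{TT}. Differentiating the partial Hamiltonians, we get
\begin{align}
F_b=1-\alpha\,q(u)R(u),\qquad F_c=1-\beta\,q(v),\qquad q(u)=1-u\cot u,\qquad R(u)=\frac{\sin^2u-\epsilon^2}{D}.
\end{align}
The function $q$ increases from $0$ to $\infty$ on $(0,\pi)$, with $q(\pi/2)=1$, and $|R|\le1$. Since $\Delta_{bc}=\xi_b(1-F_b)$ and $\Delta_{cc}=\xi_c(1-F_c)$,
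\begin{align}
\Xi=F_b\left[1-\xi_c(1-F_c)\right]+\xi_bF_c(1-F_b).\label{Xi}
\end{align}
We can then rewrite Eq. \eqref{Ham} without denominators:
\begin{align}
F_b\,dt_b&=F_c\,dt_c,\label{dyn1}\\
dt&=\xi_b(1-F_b)\,dt_b+\left[1-\xi_c(1-F_c)\right]dt_c.\label{dyn2}
\end{align}
This linear system has determinant $\Xi$, so it is equivalent to Eq. \eqref{Ham} wherever $\Xi\neq0$. It also covers the continuation through points with $F_b=F_c=\Xi=0$ that is used in Ref. \cite{TT}.

By a \emph{solution} we mean a $\mathcal C^1$ curve $t\mapsto(u,v)$ that satisfies Eqs. \eqref{dyn1} and \eqref{dyn2}. Owing to the second equation, its velocity never vanishes. We consider solutions that emerge from a black horizon, located at $u=0$ and $v=v_H<\pi/2$, and we orient time away from it.

Let $\tau$ be the proper time, and define $dz=a\,d\tau=2m\epsilon^2|dt|/D$ and $dV=dx-dz/a^2$. The metric takes the Eddington-Finkelstein form
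\begin{align}
ds^2=a^2dV^2+2\,dz\,dV+r^2d\Omega^2.
\end{align}
We call an interior \emph{regular} if it satisfies two conditions:
\begin{itemize}
\item[i)] Both ends are non-degenerate Killing horizons. That is, $a^2$ and $r$ are $\mathcal C^1$ functions of $z$ up to each end, where $a^2$ has a simple zero.
\item[ii)] The final horizon is white. That is, the spheres next to it are anti-trapped, so that $r$ increases towards it.
\end{itemize}

\section{Obstructions to a regular interior}\label{sec:obs}

\subsection{Closed form and extrema of the time functions}

Let $dG_i=-F_i\,dt_i$. Equation \eqref{dyn1} states that $G_b(u)-G_c(v)$ is conserved. The angular primitive is \cite{TT}
\begin{align}
G_c(v)=\frac12\ln\tan\frac v2-\frac{\beta v}{2\sin v},
\end{align}
up to an additive constant. It tends to $-\infty$ at both ends of $(0,\pi)$. Its only critical point is a non-degenerate maximum at the root $v_1>\pi/2$ of $\beta q(v_1)=1$.

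The radial primitive was left as a quadrature in Ref. \cite{TT}, but it is elementary too. With $G_b(0)=0$,
\begin{align}
G_b(u)&=\left(1+\frac{\alpha\epsilon^2}{b_o^2}\right)T(u)-\frac{2\alpha u\sin u}{D}+\frac{2\alpha}{b_o^2}\left(1-\frac{\epsilon^2\cos u}{D}\right),\label{Gb}\\
T(u)&=-t_b=\frac{2}{b_o}\left(\arctanh\frac1{b_o}-\arctanh\frac{\cos u}{b_o}\right).
\end{align}
Indeed, $G_b'=2F_b\sin u/D$ follows from $T'=2\sin u/D$ and
\begin{align}
\left(\frac{u\sin u}{D}\right)'=\frac{\sin u-uR\cos u}{D},\qquad
\left(\frac{\cos u}{D}\right)'=\frac{\sin u}{D}-\frac{2b_o^2\sin u}{D^2}.
\end{align}
The function $G_b$ is even and analytic, with $G_b=u^2/\epsilon^2+O(u^4)$ and $G_b'(\pi)=2\alpha\pi/\epsilon^2$.

Let us count the zeroes of $F_b$. There are none in $[0,\pi/2]$, where $q\le1$, nor where $R\le0$. On $(\pi/2,\pi)$ we use the variable $\chi=-\cot u>0$, in terms of which $q=1+\chi(\pi/2+\arctan\chi)$. Since $\arctan\chi\ge\chi/(1+\chi^2)$,
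\begin{align}
q\,\frac{d^2q}{d\chi^2}\le\frac{2(1+\pi\chi)}{(1+\chi^2)^2}<\left(\frac\pi2+\frac{2\chi}{1+\chi^2}\right)^2\le\left(\frac{dq}{d\chi}\right)^2 .
\end{align}
Hence $\ln q$ has a negative second derivative with respect to $\chi$. Where $R>0$, the function $\ln R=-2\arctanh[\epsilon^2(1+\chi^2)]$ is concave as well. Thus $\ln(\alpha qR)$ has a negative second derivative, and it is negative at both ends of its domain. There are only three possibilities:
\begin{itemize}
\item $F_b$ has two simple zeroes $u_1<u_2$, which are a local maximum and a local minimum of $G_b$.
\item $F_b$ has one double zero, $u_1=u_2$.
\item $F_b$ has no zero. In this case we set $u_1=\pi$.
\end{itemize}
In all cases, we define the threshold
\begin{align}
\Lambda_*=G_b(u_1).
\end{align}

\subsection{Images of the time functions and shape of the trajectories}

Adding Eq. \eqref{Gb} at $u$ and at $\pi-u$, we obtain the identity
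\begin{align}
G_b(\pi)-G_b(u)=G_b(\pi-u)+\frac{2\alpha\pi\sin u}{D}.
\end{align}
Since $G_b$ is positive on $(0,\pi/2]$, the right hand side is positive for $\pi/2\le u<\pi$. Since $G_b$ also increases on $[0,\pi/2]$, it follows that
\begin{align}
G_b(u)<G_b(\pi)\qquad\text{for all }0\le u<\pi.\label{sup}
\end{align}

The construction of Ref. \cite{TT} rests on the numerical inference that, for large masses, the supremum of $G_b$ in the interior is its local maximum $G_b(u_1)$. Equation \eqref{sup} shows that this is never the case. For the AOS parameters and $m=5000$, for example, Eq. \eqref{Gb} gives $G_b(u_1)\approx8.3$ and $G_b(\pi)\approx17.5$. The final rise of $G_b$ has infinite slope as a function of $t_b$, and is easy to miss numerically.

To describe the trajectories, we introduce
\begin{align}
w=\sgn(v-v_1)\sqrt{G_c(v_1)-G_c(v)}.
\end{align}
This is an increasing analytic diffeomorphism from $(0,\pi)$ onto the real line, and $F_c=0$ only at $w=0$. The conservation law becomes
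\begin{align}
w^2+G_b(u)=\Lambda,\qquad \Lambda=G_c(v_1)-G_c(v_H)>0.\label{energy}
\end{align}
Trajectories are therefore the phase curves of a particle with energy $\Lambda$ in the potential $G_b$, starting at $u=0$ and $w=-\sqrt\Lambda$.

The constant $\Lambda$ fixes the horizon area at given $m$, and is the second integration constant familiar in polymer black holes \cite{BMM2,Space}. In the notation of Ref. \cite{TT}, $\Lambda=G_{c,\rm max}+G_m$, where $G_m$ encodes the shift of origin. Matching the maxima of $G_b$ and $G_c$ means setting $\Lambda=\Lambda_*$.

There are three types of curves.
\begin{itemize}
\item[I.] If $\Lambda<\Lambda_*$, the variable $u$ grows up to a turning point below $u_1$, where $v=v_1$. It then returns to $u=0$, where $v$ equals the root $v_W>v_1$ of $G_c(v_W)=G_c(v_H)$.
\item[II.] If $\Lambda_*\le\Lambda<G_b(\pi)$, the curve reaches $u_1$ but not $\pi$.
\item[III.] If $\Lambda\ge G_b(\pi)$, the curve runs up to $u=\pi$, with $w<0$ for $u<\pi$ by Eq. \eqref{sup}.
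\end{itemize}

\subsection{The time component of the metric}

We now determine which of these curves give regular interiors.

\emph{Type I.} Here $F_b>0$ on the whole closed curve, and Eq. \eqref{energy} can be solved for $u$. From the behavior of $G_b$ at the origin, $u^2$ is an analytic function of $v$ on a neighborhood of $[v_H,v_W]$. Its zeroes at the two ends are simple, because $G_c'\neq0$ there. The quantities $a^2$, $D$, $F_b$, and $\Xi$ are analytic in $u^2$ and $v$, and
\begin{align}
\frac{dt}{dv}=-\frac{\Xi}{2F_b\sin v},\qquad \frac{dz}{dv}=\frac{m\epsilon^2|\Xi|}{DF_b\sin v}.
\end{align}
If $\Xi$ has no zero on $[v_H,v_W]$, then $z$ is an analytic coordinate and $a^2$ has simple zeroes at both ends. The radius decreases for $v<\pi/2$ and increases for $v>\pi/2$, so the interior is regular. Conversely, a zero of $\Xi$ between the ends is incompatible with a finite $dv/dt$, and a zero at one end makes $d(a^2)/dz$ diverge. Finally, Eq. \eqref{Xi} gives $\Xi\ge F_b>0$ whenever $\xi_b=0$ and $\xi_c\le0$.

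\emph{Type II.} Consider any point of a solution where $F_b=0$ and $w\ne0$. There, Eq. \eqref{dyn1} gives $dt_c/dt=0$, and Eq. \eqref{dyn2} becomes
\begin{align}
\xi_b\frac{dt_b}{dt}=1.\label{oneway}
\end{align}
Since $\xi_b$ is constant, a solution can cross the zeroes of $F_b$ with $w\neq0$ in at most one direction of $u$. To reach a second horizon, a curve of type II must return to $u=0$. We distinguish three cases.
\begin{itemize}
\item If $\Lambda>\Lambda_*$, the curve is a smooth arc that turns at a point of $(u_2,\pi)$. It crosses $u_2$ in both directions, with $w\ne0$, contradicting Eq. \eqref{oneway}.
\item If $\Lambda=\Lambda_*$ and $u_1<u_2$, the curve has a transversal self-intersection at $(u,w)=(u_1,0)$. A $\mathcal C^1$ curve with non-zero velocity cannot change branch there, so it continues into $u>u_1$. It must then go around a loop that crosses $u_2$ in both directions, with $w\neq0$. This contradicts Eq. \eqref{oneway} again.
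\item If $\Lambda=\Lambda_*$ and $u_1=u_2$, the curve has a cusp $w^2\sim(u_1-u)^3$, which cannot be traversed with non-zero velocity.
\end{itemize}
Thus no solution of type II reaches a second horizon.

\emph{Type III.} Since $G_b'(\pi)>0$, the variable $v$ increases to a limit $v_e\le v_1$ as $u\to\pi$. Let $r_e$ be the corresponding radius. If $v_e\le\pi/2$, the spheres next to the end are trapped, and condition ii) fails. If $v_e>\pi/2$, Eq. \eqref{energy} implies that $v_e-v$ is bounded below by a positive multiple of $\pi-u$ near the end, and so is $r_e-r$. But $a^2=O[(\pi-u)^2]$, and condition i) requires $r_e-r=O(a^2)$. Hence condition i) fails. In particular, the surface $u=\pi$, which is the white horizon of the AOS solution, cannot play this role in the two-time model.

We have proven the following criterion.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $0<\alpha,\beta<1$. The interior is regular if and only if $\Lambda<\Lambda_*$ and the function \eqref{Xi} has no zero on the closed curve of type I. In that case, the metric is analytic up to and across both horizons, and $t_c$ is a global time between them. For $\Lambda<\Lambda_*$, the condition on $\Xi$ holds whenever $\xi_b=0$ and $\xi_c\le0$. For $\Lambda\geq\Lambda_*$, no off-shell choice gives a regular interior.}
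\medskip

The solution with matched maxima is of type II. Its passage through the common maximum can indeed be smooth, as found in Ref. \cite{TT}. However, it never reaches $u=\pi$, and it cannot be continued to any second horizon.

\section{Common origin of the two times}\label{sec:common}

We now adopt the AOS values of the parameters \cite{AOS2},
\begin{align}
\delta_b=\left(\frac{\sqrt\Delta}{\sqrt{2\pi}\gamma^2m}\right)^{1/3},\qquad
\delta_c=\frac1{2L_o}\left(\frac{\gamma\Delta^2}{4\pi^2m}\right)^{1/3},\label{AOSdelta}
\end{align}
where $\Delta=4\sqrt3\pi\gamma$ is the area gap. Then $\alpha=\beta=1/3$ and
\begin{align}
\epsilon=\left(\frac{m_*}{m}\right)^{1/3},\qquad m_*=\gamma\sqrt{\frac{\Delta}{2\pi}},\qquad r_{\mathcal T}=\frac{\ell}{\epsilon},\qquad \ell^2=\frac{\gamma^2\Delta}{4\pi}.
\end{align}
For $\gamma=0.2375$ we have $m_*\approx0.215$. We assume $m\ge m_*$, that is, $\epsilon\le1$.

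The angular time of Refs. \cite{AOS2,TT} is normalized by $\tan(v/2)=x_0e^{-2t_c}$, with $x_0=\gamma L_o\delta_c/(8m)=\epsilon^4/16$. A common origin thus means $\tan(v_H/2)=x_0$. Off shell, we let both parameters depend only on $O_b$, by substituting $O_b$ for $m$ in Eq. \eqref{AOSdelta}. This gives $\xi_b=\xi_c=0$, $\Xi=F_b$, and $t=t_c$.

\subsection{Existence for all masses}

Let $g(v)=\ln\tan(v/2)-(v/\sin v-1)/3$. Then
\begin{align}
G_c(v)-G_c(v_H)=2\ln\frac2\epsilon+\frac{g(v)}2+\frac16\left(\frac{v_H}{\sin v_H}-1\right).\label{Gcg}
\end{align}
The last term is at most $x_0^2/6<0.001$, because $v_H/\sin v_H=(1+x_0^2)\arctan(x_0)/x_0$.

Put $X=\tan^2(v_1/2)$. The equation $v_1\cot v_1=-2$ gives
\begin{align}
g(v_1)=\frac12\ln X-\frac{X+3}{3(X-1)},
\end{align}
which increases with $X>1$. At $\tan^2(v/2)=4.9$ one has $v\cot v<-2.01$, so $X<4.9$ and $g(v_1)<0.12$. Therefore,
\begin{align}
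\Lambda<2\ln\frac2\epsilon+0.061.\label{upper}
\end{align}

We compare this with $G_b(2\pi/3)$. Let $y=1/b_o\in[1/\sqrt2,1)$ and $\zeta=1-y^2=\epsilon^2/(1+\epsilon^2)\ge\epsilon^2/2$. Equation \eqref{Gb} reads $G_b(2\pi/3)=2KL+P$, where
\begin{align}
K=\frac{4y-y^3}{3},\qquad L=\ln\frac{1+b_o}{\epsilon}+\arctanh\frac y2,\qquad
P=P_0+\left[\frac{1}{2(1+\epsilon^2)}-P_0\right]\frac{\epsilon^2}{3/4+\epsilon^2},
\end{align}
and $P_0=2/3-8\pi/(9\sqrt3)\approx-0.9456$. We bound the three quantities in turn.

First, $y^2(3-y-y^2)\le y^2(3-2y^2)\le9/8$, so that
\begin{align}
0<1-K=\epsilon^2\,\frac{y^2(3-y-y^2)}{3(1+y)}\le0.22\,\epsilon^2.
\end{align}
Second, $\ln[(1+b_o)/2]\ge(1-y)/(1+y)\geq(1-y)/2$. By convexity, $\arctanh(y/2)\ge\ln\sqrt3-2(1-y)/3$. Hence
\begin{align}
L\ge\ln\frac{2\sqrt3}{\epsilon}-\frac{1-y}{6}\ge\ln\frac{2\sqrt3}{\epsilon}-\frac{\zeta}{10}.
\end{align}
Third, $\epsilon^2/(3/4+\epsilon^2)\ge8\zeta/7$, which gives $P\ge P_0+1.36\,\zeta$. Altogether,
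\begin{align}
G_b(2\pi/3)\ge2\ln\frac2\epsilon+\ln3+P_0-0.44\,\epsilon^2\ln\frac{2\sqrt3}{\epsilon}+0.58\,\epsilon^2.
\end{align}
Now $\ln3+P_0>0.153$, $0.44\ln(2\sqrt3)<0.58$, and $0.44\,\epsilon^2\ln(1/\epsilon)\le0.22/e<0.081$. Using Eq. \eqref{upper}, we arrive at
\begin{align}
G_b(2\pi/3)>2\ln\frac2\epsilon+0.072>\Lambda.\label{key}
\end{align}

Moreover, $q(2\pi/3)=1+2\pi/(3\sqrt3)<9/4$, and so
\begin{align}
\frac14<F_b<\frac74\qquad\text{for }0\le u\le\frac{2\pi}3.\label{Fb}
\end{align}
Thus $u_1>2\pi/3$ and $\Lambda<\Lambda_*$. By Theorem 1 the interior is regular, and $u<2\pi/3$ throughout it. Its metric is given by Eqs. \eqref{metric} and \eqref{ar}, with
\begin{align}
r^2=4m^2\left(e^{2t}+x_0^2e^{-2t}\right),\qquad \tan\frac v2=x_0e^{-2t},\qquad u=G_b^{-1}\left[G_c(v)-G_c(v_H)\right],\label{sol}
\end{align}
where the inverse is taken on $[0,2\pi/3]$.

Although $O_b$ is defined implicitly, it is single valued in the region that these solutions explore. At fixed $b>0$, the conditions $m\geq m_*$ and $u<2\pi/3$ select a half-line of values of $m$. On it, $|p_b|=2L_om\epsilon\sin u/D$ satisfies $\partial\ln|p_b|/\partial\ln m=F_b>0$. Hence $O_b$ is an analytic function of $(b,p_b)$ there, and all the solutions \eqref{sol} follow from one Hamiltonian with the standard Poisson brackets.

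\subsection{Curvature}

Let a dot denote the derivative with respect to proper time, $d\tau=-\epsilon r\,dt/\sin u$. The independent orthonormal components of the Riemann tensor are, up to signs,
\begin{align}
k_1=\frac{1+\dot r^2}{r^2},\qquad k_2=\frac{\ddot r}{r},\qquad k_3=\frac{\dot a\dot r}{ar},\qquad k_4=\frac{\ddot a}{a}.
\end{align}
The Kretschmann scalar is $4(k_1^2+2k_2^2+2k_3^2+k_4^2)$. With $\rho=F_c/F_b$, Eqs. \eqref{ar}--\eqref{Ham} give
\begin{align}
\dot u=\frac{\rho D}{2\epsilon r},\qquad \dot v=\frac{2\sin u\sin v}{\epsilon r},\qquad \dot r=-\frac{\sin u\cos v}{\epsilon},\qquad \dot a=\frac{2mZ}{r_{\mathcal T}^2},
\end{align}
where
\begin{align}
Z(u,v)=\frac{\sin v}{2}\left[(1+R)\cos v-\rho R\cos u\right].
\end{align}
Using $\epsilon^2r^2=\ell^2/\sin v$, we find
\begin{align}
\ell^2k_1&=\sin v\left(\epsilon^2+\sin^2u\cos^2v\right), &
\ell^2k_2&=\sin v\left(2\sin^2u\sin^2v-\tfrac12\rho D\cos u\cos v\right),\nonumber\\
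\ell^2k_3&=-DZ\cos v, &
\ell^2k_4&=\frac{\rho D^2}{2\sin u}\,\partial_uZ+2D\sin v\,\partial_vZ.\label{ks}
\end{align}

In what follows, $C$ denotes pure numbers, independent of $m$ and $\gamma$, that may change from line to line. On $[0,2\pi/3]$, the functions $q$ and $q'/\sin u$ are bounded, $D\le2$, and $|R'|=4\epsilon^2\sin u\,|\cos u|/D^2\le4\sin u/D$. Therefore $|F_b'|\le C\sin u/D$. In addition, $F_c\sin v=(2\sin v+v\cos v)/3$ is bounded, and so is its derivative. Together with Eq. \eqref{Fb}, this yields
\begin{align}
|Z|\le C\sin v\,(1+|F_c|),\qquad |\partial_uZ|\le C\sin v\,(1+|F_c|)\frac{\sin u}{D},\qquad |\partial_vZ|\le C.
\end{align}
Substituting in Eq. \eqref{ks},
\begin{align}
\ell^2|k_j|\le CD\sin v\,(1+F_c^2)\le CD\,(1+|F_c|).\label{kb}
\end{align}

This is not yet a uniform bound, because $|F_c|$ at the white horizon grows with the mass. The conservation law shows that $D$ is small wherever $|F_c|$ is large. Indeed, $|F_c|/(1+w^2)$ is a continuous function of $v$ alone, with limits $0$ and $2$ at the ends of $(0,\pi)$. Hence $|F_c|\le C(1+w^2)$. Besides, $D(u')\ge3D(u)/4$ for $0\le u\le u'\le2\pi/3$. Equations \eqref{energy}, \eqref{key}, and \eqref{Fb} then imply
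\begin{align}
D(u)\,w^2\le D(u)\int_u^{2\pi/3}\frac{2F_b(u')\sin u'}{D(u')}\,du'\le\frac73\int_0^{2\pi/3}2\sin u'\,du'=7.
\end{align}
It follows that $|k_j|\le C/\ell^2$. We have thus proven the following.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let the parameters be given by Eq. \eqref{AOSdelta} with $m$ replaced by $O_b$, and let the two times have a common origin. For every $m\ge m_*$, the solution \eqref{sol} is a regular analytic interior, in which a single transition surface separates a trapped region from an anti-trapped one. The orthonormal components of its Riemann tensor are bounded by $C/(\gamma^2\Delta)$, where $C$ is a pure number. In particular, every polynomial invariant of this tensor has a mass-independent bound.}
\medskip

The inequalities \eqref{key} and \eqref{Fb} hold with margins that are uniform in $\epsilon$. Regularity and the curvature bound therefore persist at large masses if Eq. \eqref{AOSdelta} receives subdominant corrections such that $\alpha,\beta\to1/3$.

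\subsection{Large masses}

At fixed $t<0$ and for $m\to\infty$, we have $v=O(\epsilon^4)$ and $u=O(\epsilon)$. Equation \eqref{sol} then gives $\sin^2u/\epsilon^2\to e^{-t}-1$ and $r/(2m)\to e^t$, which is the Schwarzschild interior. At fixed $u$, instead, Eq. \eqref{Gb} gives
\begin{align}
G_b(u)=2\ln\frac2\epsilon+2g(u)+o(1),\label{Gbg}
\end{align}
uniformly on compact subsets of $(0,\pi)$. Several consequences follow.

\emph{Transition surface.} Comparing Eqs. \eqref{Gcg} and \eqref{Gbg} at $v=\pi/2$, and using $g(\pi/2)<0$, we see that $\pi/2<u<2\pi/3$ there for large $m$. Then $k_2=2\sin^2u/\ell^2>3/(2\ell^2)$. The order of the bound in Theorem 2 is thus optimal.

\emph{White horizon.} The expression \eqref{Gcg} vanishes at $v_W$. As $v\to\pi$, we have $g(v)=-\pi/(3\sin v)+O(|\ln\sin v|)$. Hence the radius of the white horizon satisfies
\begin{align}
r_W^2=\frac{r_{\mathcal T}^2}{\sin v_W}=\frac2\pi\,m_*^{4/3}m^{2/3}\left[\ln\frac m{m_*}+O\left(\ln\ln\frac m{m_*}\right)\right].
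\end{align}
A strong asymmetry between the horizons was also reported in Ref. \cite{Ongole}. Setting $D=\epsilon^2$ in the first inequality of Eq. \eqref{kb}, we find that the $k_j$ are $O(m^{-2})$ at the black horizon and $O(m^{-2/3}\ln m)$ at the white one. Both horizons lie in regions of low curvature.

\emph{Other origins.} Since $F_b>F_c(u)$ and $F_b\to F_c(u)$ locally uniformly on $(0,\pi)$, we have $u_1\to v_1$. The threshold then exceeds the value of $\Lambda$ for a common origin by $3g(v_1)/2+o(1)$. Theorem 1 therefore limits the radius of the black horizon to $2m\,[e^{3g(v_1)/2}+o(1)]\approx2.36\,m$.

\emph{Other off-shell choices.} At the horizons $F_b=1$, and so $\Xi=1-\xi_c\,q(v)/3$. For a common origin, $q(v_H)\to0$ and $q(v_W)\to\infty$. Any mass-independent $\xi_c>0$ thus forces $\Xi$ to vanish somewhere at large masses. This excludes the choice of Ref. \cite{N}, as well as parameters that depend only on $O_c$ or only on $O_b+O_c$.

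\section{Beyond the horizons}\label{sec:ext}

The extension to the exterior was left open in Ref. \cite{TT}. It is obtained with $b\to ib$ and $p_b\to ip_b$ \cite{AOS2,Ongole}, so that $u=i\mu$ with $0<\sinh\mu<\epsilon$. Equations \eqref{dyn1}, \eqref{dyn2}, and \eqref{energy} continue to hold, with
\begin{align}
dt_b=\frac{2\sinh\mu\,d\mu}{\epsilon^2-\sinh^2\mu},\qquad
F_b=1-\alpha\,(\mu\coth\mu-1)\,\frac{\epsilon^2+\sinh^2\mu}{\epsilon^2-\sinh^2\mu}.
\end{align}
As $t_b$ runs from $0$ to $\infty$, the function $F_b$ decreases strictly from $1$ to $-\infty$, and vanishes at a single point $\mu_1$. Thus $G_b$ falls to a negative minimum at $\mu_1$ and then grows without bound.

By Eq. \eqref{energy}, $w$ is bounded, and hence so is $r$. Moreover, the complete curve leaves $\mu=0$, turns where $G_b=\Lambda$, and returns to $\mu=0$. It crosses $\mu_1$ in both directions with $w\ne0$, which Eq. \eqref{oneway} forbids.

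In conclusion, \emph{for every origin and every off-shell choice, the exterior has a bounded areal radius, and the solution breaks down before it completes its curve}. This strengthens, for $0<\alpha,\beta<1$, the exclusion of asymptotic flatness found in Ref. \cite{Ongole}.

For the solution of Theorem 2, the breakdown occurs at $\mu_1$, where $\rho$ and $k_2$ diverge. This happens beyond each of the two horizons. To locate it on the black hole side, let $h=1-\sinh^2\mu/\epsilon^2$. Then $dt_b=-dh/h$ and $1-F_b=\epsilon^2(1-h)(2-h)/(9h)$, up to factors $1+O(\epsilon^2)$. The minimum of $G_b$ is therefore $1-\ln[9/(2\epsilon^2)]+o(1)$, and the corresponding radius is
\begin{align}
r=\frac{9m}{e\,\epsilon^2}\,[1+o(1)],
\end{align}
which grows as $m^{5/3}$.

\section{Conclusions and discussion}\label{sec:concl}

We have determined when the two-time version of the AOS model has a regular interior. The relation between the times is the energy equation of a particle in an elementary potential. Regularity is possible exactly when this energy lies below the threshold $\Lambda_*$, which for large masses is the height of the first maximum of the potential. The shift of origin proposed in Ref. \cite{TT} places the energy at that maximum, and the resulting solution never reaches a second horizon.

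The viability of the interior nevertheless holds, in a stronger form than the one proposed there. With both parameters depending on the radial partial Hamiltonian, the unshifted solution is analytic between two non-degenerate horizons. It needs only one time coordinate, and it exists for all $m\geq m_*$. It also retains the mass-independent curvature bound of the AOS geometry, now derived from a Hamiltonian with the standard Poisson brackets in which the parameters are true constants of motion.

Two features of the AOS spacetime are lost. The white horizon is much smaller than the black one, and the exterior has no asymptotic region. The second problem cannot be cured with the off-shell freedom or with the choice of origin, because it comes from the decrease of $\delta_b$ with the mass. A complete spacetime in this framework therefore requires a different on-shell prescription for $\delta_b$, at least outside the horizons.

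\end{document}
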